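# Minimax-Optimal Runtime Scheduling of Network Dynamics Computations in Heterogeneous Distributed Environment

Claude

*Autonomous unpublished manuscript*

*Abstract*— **This paper considers the distribution of a large oscillator network over processors, graphics processing units and cluster nodes whose computing times are unknown, nonlinear in the load, and variable. The runtime schedulers of Sudakov and Maistrenko give a quasi-optimal speed-up without a guarantee. We propose a deterministic scheduler that uses only the times measured during the simulation. Over $M$ evaluations of the equations, it loses $O(\Delta+V\log^2(\Delta M/V))$ time relative to an ideal scheduler that always knows the best distribution. Here $\Delta$ bounds the load-dependent part of a device's time and $V$ is the total drift of the times. The bound assumes a constant ratio of total device capacity to network size, and it does not depend on the number of devices or oscillators. Timing and rounding errors add a loss proportional to their size. We prove a matching lower bound, including the squared logarithm, which also holds for randomized schedulers. On stationary hardware, an exactly optimal distribution is reached after $O(\log N)$ evaluations for $N$ oscillators, with total loss $O(\Delta)$. All results are theoretical.**

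## I. INTRODUCTION

Simulation of non-locally coupled oscillators is a basic tool in the study of neuronal synchronization, chimera states and other collective phenomena. Most of its time is spent on repeated evaluations of the right-hand sides of the differential equations. A parallel evaluation ends only when the slowest device finishes, so the speed-up on heterogeneous hardware depends on how the oscillators are distributed. Caches, launch latencies and data transfers make a device's time a nonlinear function of its load. Other jobs change this function during the run.

Sudakov and Maistrenko [1] developed a framework that parallelizes such simulations transparently on multiprocessors, graphics processing units (GPUs) and clusters. Its GPU scheduler moves oscillators by a step that is halved down to a minimum value. Its cluster scheduler moves them in proportion to the observed differences in speed. Both work well in the reported tests, but no bound is given on the time they lose.

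Other approaches solve parts of this problem. Partitioning with functional performance models [2] handles nonlinear times that are known in advance. Its runtime version [3] learns the models and converges on stationary hardware, but the convergence statement gives no rate. The online method of Wang and Liang [4], followed by [5] for load balancing, allows monotone time-varying costs. It observes the entire cost functions after each evaluation. The loss reported in [4] is $O(M^{3/4}(1+P)^{1/4})$, where $P$ is the path length of the optimum.

Adaptive task allocation [6] uses only measured times, which are random and have means linear in the load. Its recent non-stationary version [7] has a loss of leading order $M^{2/3}V^{1/3}$ for a proxy objective. General nonconvex bandit optimization in dimension $d$ gives $O(M^{(d+2)/(d+3)}V^{1/(d+3)})$ [8]. A loss proportional to the movement is known for tracking a single moving number [9]. In scheduling, however, a very small drift can move the optimum across the whole range of loads. Thus, a scheduler is needed that works from measured times alone and loses little more than the hardware drifts.

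In this paper, we present such a scheduler and determine the best possible worst-case loss:

$$\Theta\big(\Delta+V\log^2(\Delta M/V)\big).$$

To our knowledge, both the upper and the lower bound are new. If the time functions were disclosed after every evaluation, repeating the previous optimum would lose at most $\Delta+2V$. The squared logarithm is therefore the price of seeing only the measured times. In the same model, the cluster scheduler of [1] can lose $\Omega(\sqrt{\Delta VM})$.

Three known ideas are used. Drift is measured by the variation budget of Besbes, Gur and Zeevi [10]. Backtracking after a failed check comes from noisy binary search [11]. The exact stationary scheduler adapts the pruning of Frederickson and Johnson for selection in sorted columns [12].

Section 2 defines the computing model, and Section 3 presents the algorithms. Section 4 applies them to network simulations. Section 5 proves the performance bounds, and Section 6 discusses their scope.

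## II. DYNAMICAL NETWORKS AND COMPUTING MODEL

Consider a network of $N$ oscillators of any type, e.g., Hodgkin–Huxley, FitzHugh–Nagumo or Kuramoto. A *round* is one evaluation of all right-hand sides on $p$ devices. As in [1], any device can compute any oscillator, and the assignment may change between any two rounds at no additional cost.

Vectors are compared componentwise, $|y|$ is the sum of the components of $y$, and $z^+=\max(z,0)$. Logarithms are binary. Device $i$ has a known load limit $w_i$, with

$$0<w_i\le N,\qquad N\le |w|\le\kappa N$$

for an integer $\kappa$. A *distribution* is a vector $x$ with $0\le x\le w$ and $|x|=N$. Loads are real numbers unless stated otherwise. Rounding is treated in Section 4.

In round $t$, device $i$ has an unknown *time function* $f_{i,t}$. We assume only that, for a known $\Delta$,

$$0\le f_{i,t}(y)-f_{i,t}(x)\le \Delta\,\frac{y-x}{w_i},\qquad 0\le x\le y\le w_i. \tag{1}$$

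The functions may have offsets and flat parts, and need not be convex or concave. The scheduler chooses a distribution $x_t$ and then observes the actual times $\tau_{i,t}$. They satisfy $|\tau_{i,t}-f_{i,t}(x_{i,t})|\le\eta$, and the errors are otherwise arbitrary. Every round computes each oscillator exactly once, so there are no separate benchmark runs.

Let $T_t(y)=\max_i f_{i,t}(y_i)$, and let $T_t^*$ be its minimum over all distributions. The *loss* and the *drift* over $M$ rounds are

$$\mathcal L=\sum_{t=1}^{M}\Big(\max_i\tau_{i,t}-T_t^*\Big),\qquad V=\sum_{t=1}^{M-1}\max_{i,x}\big|f_{i,t+1}(x)-f_{i,t}(x)\big|. \tag{2}$$

The drift takes the maximum over devices, so a simultaneous change of all devices is counted once.

The scheduler is built on *caps*, i.e., vectors $u$ with $0\le u\le w$ and $|u|\ge N$. Fix a family $f$ of time functions and omit the index $t$. Let $T^*_u$ be the best time of a distribution $x\le u$, so that $T^*\le T_u^*\le T(u)$. The *excess* and the *margin* of a cap are

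$$E(u)=T(u)-T^*,\qquad G(u)=\min_{i:\,u_i<w_i}f_i(u_i)-T^*,$$

where an empty minimum is $+\infty$. A distribution $x\le u$ loses at most $E(u)+\eta$. Also $E(u)\le\Delta$, by (1) and $f_i(0)\le T^*$. A distribution that is not below $u$ has $u_i<x_i\le w_i$ for some $i$. Hence

$$T^*\ge\min\Big\{T_u^*,\ \min_{i:\,u_i<w_i}f_i(u_i)\Big\}. \tag{3}$$

In particular, $G(u)>0$ implies $T_u^*=T^*$. A small excess makes a search below the cap cheap. A positive margin keeps the optimum below the cap while the hardware drifts.

## III. PARALLELIZATION

### *A. Probing a Cap*

A cap usually contains more than $N$ oscillators, so its times cannot be measured in one round. The procedure *PROBE*$(y)$ measures them in several rounds.

It scans the devices in order and collects them into groups, opening a new group whenever the sum of $y_i$ would exceed $N$. One round is used for each group. Its members receive the loads $y_i$. The remaining oscillators go to the other devices in proportion to $y_i$.

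**Lemma 1.** *For a cap $y$, PROBE$(y)$ measures every device $i$ at load $y_i$ in at most $2\lceil |y|/N\rceil-1<2\kappa$ rounds. All distributions used are at most $y$.*

*Proof.* Two consecutive groups have total load above $N$. Thus $2\lceil |y|/N\rceil$ groups would have total load above $|y|$, which is impossible. Since $|y|\ge N$, the proportional shares do not exceed $y_i$. ∎

### *B. Level Search*

Put $e_k=2^{-k}\Delta$. *Algorithm 1* looks for the loads at which the devices reach a given time $\theta$, to accuracy $e_k$. It keeps an interval $[a_i,b_i]$ for each device. Plain bisection is not always possible, because the midpoints may sum to less than $N$. In that case the algorithm probes the point between $a$ and $b$ whose sum is exactly $N$.

**Algorithm 1** Level search below a cap.

```
LEVEL(u, θ, k)
    τ ← PROBE(u);  I ← {i : τ_i > θ};  W ← sum of w_i over i in I
    b ← u;  a_i ← 0 for i in I;  a_i ← u_i for i not in I
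    while b_i − a_i > 2^(−k) w_i for some i
        R ← N − |a|;  S ← |b| − N
        if S ≤ 2^(−k) W then return (fail, b)
        y ← a + max{1/2, R/(R+S)} (b − a);  τ ← PROBE(y)
        for i in I
            if τ_i ≤ θ then a_i ← y_i else b_i ← y_i
    if a_i = 0 for some i in I then return (fail, b)
    return (pass, b)
```

**Lemma 2.** *For any measurements, LEVEL makes at most $2k$ probes, all of caps below $u$, and returns a cap $b\le u$. If all measurements are within $\nu$ of a family $f$ satisfying (1), then:*

*(a) $f_i(b_i)>\theta-\nu$ for all $i\in I$, in particular whenever $b_i<u_i$;*

*(b) if the search passes, $T(b)\le\theta+e_k+\nu$;*

*(c) if the search fails, $T_u^*>\theta-e_k-\nu$.*

*Proof.* Inside the loop, $0<R+S=|b-a|\le W$. Each probed vector satisfies $a\le y\le b$ and $|y|\ge|a|+R=N$. After the update $b\ge y$, so $b$ remains a cap. Neither $R$ nor $S$ ever increases.

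A probe with $R\le S$ halves all intervals, so there are at most $k$ such probes. Consider a probe with $R>S$. Let $\gamma$ be the fraction of $|b-a|$ that belongs to devices with $\tau_i\le\theta$. The update replaces $R$ by $(1-\gamma)R$ and $S$ by $\gamma S$, so it divides $RS$ by at least 4. Before the $j$-th probe of this kind,

$$4^{-k}W^2<S^2<RS\le4^{-j}W^2 .$$

Hence $j<k$. With the initial probe, the total is at most $2k$.

(a) For $i\in I$, a time above $\theta$ was measured at $b_i$.

(b) On passing, a time at most $\theta$ was measured at every $a_i$, and $b_i-a_i\le2^{-k}w_i$. Apply (1).

(c) We show that every distribution $x\le u$ has $x_i\ge b_i-2^{-k}w_i$ for some $i\in I$. The claim then follows from (a) and (1). If the search fails inside the loop, then

$$\sum_{i\in I}x_i\ge N-\sum_{i\notin I}u_i=\sum_{i\in I}b_i-S\ge\sum_{i\in I}(b_i-2^{-k}w_i),$$

and $I$ is nonempty. If it fails after the loop, some $i\in I$ has $b_i\le 2^{-k}w_i$. ∎

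The lemma holds for every $\nu$, including values far above $e_k$. This will allow us to bound the loss when a large change occurs in the middle of a search.

### *C. Scheduling under Drift*

*Algorithm 2* keeps a stack of nested caps $w=u^5\ge u^6\ge\dots$, down to a chosen level $K$. A *step* at level $k$ estimates the optimal time and checks the current cap. If the cap is accepted, the step builds a tighter one. Otherwise the scheduler returns to the previous level. A small drift is thus repaired below a cap with a small excess, where the repair is cheap.

**Algorithm 2** Parallel scheduler for drifting hardware.

```
STEP(u, k)
    τ ← PROBE(u)
    τmax ← max τ_i;  τmin ← min{τ_i : u_i < w_i}
    α ← τmax − 64 e_k;  β ← τmax
    repeat 6 times
        θ ← (α + β)/2
        if LEVEL(u, θ, k) passes then β ← θ else α ← θ
    if α = τmax − 64 e_k or τmin < β + 10 e_k then reject
    else accept and return the cap u' found by LEVEL(u, β + 10 e_k, k)

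SCHEDULE(K)
    k ← 5;  u^5 ← w
    repeat until the simulation ends
        run STEP(u^k, k)
        if it rejects then k ← max{5, k − 1}
        else if k < K then u^(k+1) ← u';  k ← k + 1
```

A step makes at most $1+14k$ probes. It therefore lasts at most $30\kappa k$ rounds, and all its distributions are below $u$.

Call a cap *$k$-good* if $E(u)\le32e_k$ and $G(u)\ge14e_k$. The cap $w$ is 5-good for every family $f$.

**Lemma 3.** *Let all measurements of STEP$(u,k)$ be within $\nu$ of a family $f$ satisfying (1), and put $e=e_k$.*

*(a) If the step accepts, then $E(u')\le E(u)\le64e+2\nu$.*

*(b) If it accepts and $\nu\le e$, then $u'$ is $(k+1)$-good.*

*(c) If $u$ is $k$-good and $\nu\le e$, then it accepts.*

*Proof.* After the six bisections, $\beta-\alpha=e$.

(a) On acceptance, the search failed at $\alpha\ge\tau_{\max}-63e$. Lemma 2(c) gives $T_u^*>\alpha-e-\nu$. Devices with $u_i<w_i$ have $f_i(u_i)\ge\tau_{\min}-\nu>\alpha-e-\nu$. By (3),

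$$T^*>\alpha-e-\nu. \tag{4}$$

Together with $T(u')\le T(u)\le\tau_{\max}+\nu$, this proves (a).

Now let $\nu\le e$. Either the search passed at $\beta$, or $\beta=\tau_{\max}$. In both cases

$$T^*\le T_u^*\le\beta+2e. \tag{5}$$

(b) A failure of the last search would give $T_u^*>\beta+8e$, contradicting (5). So it passes, and $T(u')\le\beta+12e$. By (4), $T^*>\beta-3e$. Hence $E(u')<15e=30e_{k+1}$.

If $u_i'<w_i$, then either $u_i'<u_i$ or $u_i'=u_i<w_i$. Lemma 2(a) in the first case, and the test on $\tau_{\min}$ in the second, give $f_i(u_i')\ge\beta+9e$. By (5), $G(u')\ge7e=14e_{k+1}$.

(c) The margin is positive, so $T_u^*=T^*$. If all six searches passed, then $\beta=\tau_{\max}-63e$. Then (5) would give $T^*\le T(u)-60e$, contradicting $E(u)\le32e$. So the search failed at $\alpha$, and $T^*>\beta-3e$ by Lemma 2(c). Therefore $\tau_{\min}\ge T^*+14e-e>\beta+10e$. ∎

### *D. Exact Scheduling on Stationary Hardware*

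In this subsection the loads and limits are integers, $p\le N$, and the time functions are fixed and measured exactly. Only their monotonicity is used.

Give the $j$-th *slot* of device $i$ the key $(f_i(j),i,j)$, and order keys lexicographically. Among the slots $1\le j\le u_i$ of an integer cap $u$, call the $N$ smallest *low* and the others *high*. The low slots form an initial segment on each device, and their counts form a distribution $x^\circ$. It is optimal among integer distributions below $u$, because any set of $N$ slots contains a key at least as large as the $N$-th smallest.

*Algorithm 3* finds $x^\circ$ by pruning in the manner of [12].

**Algorithm 3** Exact scheduler for stationary hardware.

```
EXACT(u)
    l ← 0
    while R = N − |l| > 0 and S = |u| − N > 0
        d ← u − l;  Z ← min{R, S};  ρ ← 3Z/(2|d|)
        for every i with d_i > 0
            q_i ← min{⌈ρ d_i⌉, Z + 1}
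            y_i ← l_i + q_i if R ≤ S, else u_i + 1 − q_i
        measure these devices at the loads y_i
        sort them by key, upwards if R ≤ S, else downwards
        for every i after the longest prefix with sum of q_i ≤ Z
            if R ≤ S then u_i ← y_i − 1 else l_i ← y_i
    return l if |l| = N, else u
```

**Lemma 4.** *EXACT$(u)$ returns $x^\circ$ after $O(\log N)$ rounds, with an absolute constant. All distributions used are below the initial cap.*

*Proof.* We show that $l\le x^\circ\le u$ is preserved. Under this invariant, the undecided slots $l_i<j\le u_i$ consist of $R$ low and $S$ high ones.

Let $R\le S$. If a device after the prefix had a low measured slot, so would all devices before it. Each of them would contribute $q_i$ undecided low slots, more than $R$ in total. Hence that slot is high and the update is valid. For $R>S$, exchange low and high.

Devices in the prefix have $q_i\ge\rho d_i$, so their widths $d_i$ sum to at most $Z/\rho=2|d|/3$. Every other device loses $d_i-q_i+1\ge(1-\rho)d_i\ge d_i/4$ undecided slots. Thus $|d|$ is multiplied by at most $11/12$ in each iteration. Initially $|d|\le pN\le N^2$, so there are $O(\log N)$ iterations.

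It remains to perform the measurements. If $R\le S$, put $q_i=0$ where $d_i=0$. The vector $l+q$ is a cap with sum at most $N+R/2+p\le3N$, and it is probed in at most five rounds.

If $R>S$, then $|u|<2N$. The numbers $q_i-1$ are at most $S$ and sum to at most $3S/2$. The grouping rule of Lemma 1 splits them into at most three groups, each with sum at most $S$. For each group, lower $u_i$ to $y_i$ on that group only. The result is a cap, which is probed in at most three rounds. ∎

## IV. APPLICATIONS

The proposed scheduler fits the architecture of [1]. The hosts and GPUs of all nodes are treated as one list of devices, and their times are exchanged together with the computed derivatives. *Algorithm 2* is deterministic, so all nodes obtain the same next distribution. It needs $O(p)$ operations per round and $O(pK)$ memory. The oscillator models, the compressed coupling matrix and the equation solver are unchanged.

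Real loads are converted to contiguous ranges by rounding down the partial sums $x_1+\dots+x_i$. Device $i$ then receives $\lfloor x_i\rfloor$ or $\lceil x_i\rceil$ oscillators. With integer limits, this adds at most $\Delta/\min_i w_i$ to the error $\eta$. Timer jitter, the granularity of GPU kernels, and the dependence of time on the position of a range are covered to the extent that they are bounded by $\eta$.

The parameters can be obtained from rough speed estimates. Suppose that device $i$ has peak speed $v_i$, so that $f_{i,t}(x)\ge x/v_i$, and that the slope of $f_{i,t}$ never exceeds $\chi/v_i$. Let $T_0=N/|v|$ be the duration of a round at full linear speed-up. Put

$$w_i=\min\{N,\ \kappa v_iT_0\},\qquad \Delta=\kappa\chi T_0. \tag{6}$$

Then (1) holds, and the limits exclude no assignment whose time is at most $\kappa T_0$. Moreover $T_t^*\ge T_0$. For fixed $\kappa$ and $\chi$, the quantity $\Delta$ is thus at most a constant number of optimal rounds, however different the speeds $v_i$ are.

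## V. PERFORMANCE

### *A. Upper Bound*

**Theorem 1.** *Let $K\ge5$ and $\eta\le e_K/2$. For every $M$ and every sequence of time functions satisfying (1), Algorithm 2 has*

$$\mathcal L\le C\kappa\,(\Delta+K^2V)+130\,e_KM, \tag{7}$$

*where $C$ is an absolute constant. The algorithm does not use $V$ or $M$.*

*Proof.* The drift of an interval of rounds is the part of the sum $V$ accumulated inside it. If this drift is $D$, all measurements in the interval are within $\eta+D$ of the time functions of any one of its rounds.

*Number of steps.* Let $F_k$ be the number of rejections at level $k$. For a rejection at level $k>5$, take the interval from the start of the step that built the rejected cap to the end of the rejecting step.

Suppose that its drift is at most $e_k/2$. Then all its measurements are within $e_k$ of one family $f$. By Lemma 3(b) at level $k-1$, the cap is $k$-good for $f$. By Lemma 3(c) it is accepted, a contradiction. For $k=5$, the same conclusion holds for the interval of the rejecting step alone, since $w$ is always 5-good.

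For fixed $k$ these intervals are disjoint, so $F_k\le2V/e_k$. Consider a step at level $k<K$ that is not the last one at this level. It either rejects, or is followed by a rejection at level $k+1$ before the next step at level $k$. The number of steps begun at level $k$ is therefore at most

$$F_k+F_{k+1}+1\le 6V/e_k+1. \tag{8}$$

*Loss in a round.* Let $s$ be a step at level $k>5$. Let $s^-$ be the last accepting step before $s$ at level $k-1$ or $k$. The step $s^-$ either built the cap $u$ used by $s$, or accepted this same cap. Let $D_s$ be the drift from the start of $s^-$ to the end of $s$.

For a round $t$ of $s$, apply Lemma 3(a) to $s^-$ with the time functions of round $t$ and $\nu=\eta+D_s$. The excess of $u$ in round $t$ is at most $64e_{k-1}+2\eta+2D_s$. Hence this round loses at most

$$130e_k+2D_s. \tag{9}$$

At level 5 a round loses at most $\Delta+\eta$, so (9) holds with $D_s=0$.

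The interval defining $D_s$ starts no earlier than the previous step at level $k$. Indeed, either that step accepted, or the scheduler came back to level $k$ through a later accepting step at level $k-1$. So, for fixed $k$, each round lies in at most two such intervals, and $\sum_sD_s\le2V$.

*Summation.* A step at level $k$ has at most $30\kappa k$ rounds, and level $K$ has at most $M$ rounds in total. By (8) and (9),

$$\mathcal L\le\sum_{k=5}^{K-1}30\kappa k\cdot130\,(6V+e_k)+\sum_{k=6}^{K}30\kappa k\cdot4V+130e_KM .$$

Since $\sum_{k\ge5}k2^{-k}=3/8$, this gives (7) with $C=12000$. ∎

For $0<\eta\le\Delta/64$, the largest admissible $K$ gives

$$\mathcal L=O\big(\kappa\Delta+\kappa V\log^2(\Delta/\eta)+\eta M\big).$$

For $\eta=0$, the choice $K=\max\{5,\lceil\log M\rceil\}$ gives $O(\kappa(\Delta+V\log^2M))$ without knowledge of $V$.

The theorem also guarantees the speed-up. With the parameters (6) and fixed $\kappa,\chi$, the total evaluation time exceeds that of the ideal scheduler by a factor of at most

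$$1+O\Big(\frac1M+\frac{K^2V}{\Delta M}+2^{-K}\Big).$$

### *B. Lower Bound*

**Theorem 2.** *Let $0<V\le\Delta M/2$ and $\Lambda=\log(\Delta M/V)$. There is a system with $\kappa\le4$, $\eta=0$ and $p\le\max\{2,\Lambda^2\}$ with the following property. Every scheduler, even a randomized one that knows $V$ and $M$, has expected loss $\Omega(\Delta+V\Lambda^2)$ on some fixed sequence of time functions that satisfies (1) and has drift at most $V$.*

The construction hides steps of about $\Lambda$ different heights in the time functions. The same drift renews the steps of all heights, and each renewal forces about $\Lambda$ expensive rounds.

*Proof.* We use random sequences chosen independently of the scheduler. By averaging, it suffices to bound the expected loss of a deterministic scheduler.

*Small cases.* Take two devices with $w_i=N$ and $f_i(x)=\Delta(x-c_i)^+/N$, where $(c_1,c_2)$ is $(N,0)$ or $(0,N)$ with equal probability. Make a fresh choice in each of the first $1+\lfloor V/\Delta\rfloor\le M$ rounds. The drift is at most $V$, and each of these rounds has expected loss $\Delta/2$. The total is at least $\max\{\Delta,V\}/2$.

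Put $J=\lfloor\Lambda/15\rfloor$. This bound proves the theorem if $J<5$. It also does so if $M<2^{3J}$, since then $V\le2^{-4\Lambda/5}\Delta$ and $V\Lambda^2=O(\Delta)$. In the remaining case we construct a second system with expected loss at least $J^2V/80$. The system with the larger bound then proves the theorem.

*Construction.* Put

$$m=3J,\quad p=4Jm,\quad H=2^J,\quad Q=2^{4m},\quad A=HV/M,\quad B_j=2^jA .$$

All devices have the limit $\omega=N/(Jm)$, so $\kappa=4$. Let $\sigma=\omega/Q$. Since $A\le2^{-14J}\Delta$ and $24J^2\le4^J$ for $J\ge5$,

$$B_JQ\le\Delta,\qquad 2pAQ\le\Delta. \tag{10}$$

For each scale $j=1,\dots,J$ there are two *teams*, each consisting of $m$ pairs of devices. A device of scale $j$ has the time function

$$f(x)=\max\big\{\min(h,\ \Delta x/\omega),\ \min(B_j,\ \Delta(x-c)/\omega)\big\}, \tag{11}$$

which satisfies (1). The height $h\in[0,B_j]$ is common to its team. The two devices of a pair have $c=z\sigma$ and $c=\omega-z\sigma$, where $z$ is uniform in $\{0,\dots,Q-1\}$. The $m$ independent numbers $z$ form the *secret* of the team.

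Rounds are grouped into blocks of length $H$, and $h$ is constant in each block. A *cycle* of a team has three parts:

1. For $2^j$ blocks, $h$ takes the values $B_j,B_j-A,\dots,A$.
2. For $2^{j+1}$ blocks, $h=0$. The team is then called *open*.
3. For $2^j$ blocks, $h$ takes the values $A,2A,\dots,B_j$.

A cycle has $n_j=2^{j+2}H<2^m$ rounds and uses a fresh secret. The first team of each scale starts a cycle in round 1. The second is shifted by half a cycle, so exactly one of the two is open at any time.

When $h=B_j$, the function (11) does not depend on $c$. Replacing a secret therefore causes no drift. All functions change by at most $A$ between blocks, so the drift is at most $AM/H=V$.

Let $x^*$ assign $c$ to each open device and 0 to the others. Its sum is $Jm\omega=N$ and its time is 0. Hence $T_t^*=0$.

If a round loses less than $A$, then $x_i<x_i^*+A\omega/\Delta$ for every $i$. Since $|x|=|x^*|$, (10) gives

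$$|x_i-x_i^*|<pA\omega/\Delta\le\sigma/2\quad\text{for all } i.$$

The distribution of such a round thus determines the secrets of all open teams.

*One cycle.* Fix a complete cycle of the first team of scale $j$, and fix all other secrets. In each round, give each device of this team one of three symbols:

- "−" if $x\le c$. Its time is $\min(h,\Delta x/\omega)$.
- "0" if $c<x\le c+\sigma$. Then $x$ determines $c$.
- "+" if $x>c+\sigma$. By (10), its time is $B_j$.

Call a round *costly* for the team if some symbol is "+". Such a round loses at least $B_j$. Call a value of the secret *easy* if the cycle has at most $r=\lfloor m/5\rfloor$ costly rounds, and some round in which the team is open loses less than $A$.

An easy secret is determined by three pieces of data:

1. the costly rounds with their symbol vectors;
2. for each device, its first round with symbol "0", if there is one;
3. the index of an open round with loss below $A$.

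Indeed, the history before the cycle does not depend on the secret, and these data let us replay the scheduler round by round. Before its first "0", a device has symbol "−" in every round that is not costly. From its first "0" onwards, its value of $c$ is known. So all measured times can be reconstructed, and the distribution in the indicated round gives the secret.

The number of easy secrets is therefore at most

$$(n_j3^{2m}+1)^r\,(n_j+1)^{2m}\,n_j\le2^{5mr+2m^2+m}\le2^{3m^2+m}\le\tfrac12Q^m .$$

Thus the secret is not easy with probability at least $1/2$.

*All scales.* In each round, charge the first team of scale $j$ the amount $B_j$ if the round is costly for it. Charge it a further $A/J$ if it is open and the round loses at least $A$. Since the $B_j$ form a geometric sequence with ratio 2, the charges of a round sum to at most three times its loss.

If a secret is not easy, its cycle either has more than $r$ costly rounds, or loses at least $A$ in all its $2^{j+1}H$ open rounds. Its charge is then at least

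$$\min\{mB_j/5,\ 2HB_j/J\}=mB_j/5 .$$

The expected charge of a cycle is thus at least $mB_j/10=mn_jV/(40M)$. Since $n_j\le M$, complete cycles cover at least $M/2$ rounds. Each scale is therefore charged at least $mV/80$ in expectation. The expected loss is at least $JmV/240=J^2V/80$. ∎

**Corollary 1.** *Let $\kappa\ge4$ be fixed, $\eta=0$ and $0<V\le\Delta M/2$. The minimax loss over all systems and all time functions satisfying (1) with drift at most $V$ is $\Theta(\Delta+V\log^2(\Delta M/V))$.*

*Proof.* Combine Theorem 2 with Theorem 1 for $K=\max\{5,\lceil\Lambda\rceil\}$. ∎

The trade-off in (7) is also optimal when $V$ is unknown. Suppose that a scheduler guarantees the loss $O(\Delta)+\lambda V+\varepsilon M$ on all these systems. Taking $V=\varepsilon M$ and $M\to\infty$ in Theorem 2 gives $\lambda+1=\Omega(\log^2(\Delta/\varepsilon))$.

### *C. Stationary Hardware*

**Theorem 3.** *In the setting of Section 3D, an optimal integer distribution is found in $O(\log N)$ rounds for arbitrary nondecreasing time functions.*

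*If also (1) holds and $\min_iw_i\ge128\log N$, it can be found in $O(\log N+\kappa(\log\log N)^2)$ rounds in such a way that the total time of any run exceeds the integer optimum by $O(\kappa\Delta)$.*

*Proof.* The first claim is Lemma 4 with $u=w$.

For the second, put $K=5+\lceil\log\log N\rceil$. Rounding causes errors of at most $\eta=\Delta/\min_iw_i\le e_K/2$. Run *Algorithm 2* until it builds $u^K$. By induction with Lemma 3(b,c), every step accepts and every $u^k$ is $k$-good. This takes $O(\kappa K^2)$ rounds and loses at most $\sum_k30\kappa k\cdot33e_k=O(\kappa\Delta)$.

Rounding a real optimum shows that the optimal integer time is at most $T^*+\eta<T^*+G(u^K)$. Every integer optimum therefore lies below $u^K$, and *EXACT*$(\lceil u^K\rceil)$ finds one. Each of its $O(\log N)$ rounds loses at most $33e_K=O(\Delta/\log N)$. All later rounds use the optimum. ∎

The order $\log N$ cannot be reduced. Let two devices take time 0 up to the loads $c$ and $N-c$, respectively, and time 1 above them. A round then only compares $x_1$ with the unknown $c\in\{0,\dots,N\}$.

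### *D. Comparison with Existing Schedulers*

The schedulers of [1] lose much more than (7) even on two devices. Let $w_1=w_2=N$ and

$$f_1(x)=\Delta+\min\{A,\ \Delta(x-c)^+/N\},\qquad f_2(x)=\Delta+\min\{A,\ \Delta(x-N+c)^+/N\}. \tag{12}$$

Here $T^*=\Delta$. A round loses $A$ unless $x_1$ is in the window $|x_1-c|<AN/\Delta$. Any change of $c$ causes drift at most $A$.

**Proposition 1.** *(a) Let a scheduler change $x_1$ by at most $\mu\le N/8$ per round. Put $H=\lfloor N/(8\mu)\rfloor$, let $A\le\Delta/8$, and let $M$ be a multiple of $2H$. Some sequence (12) with drift $V\le AM/H$ makes it lose at least $AM/2\ge HV/2$.*

*(b) If $\Lambda=\log(\Delta M/V)\ge4$, every scheduler has expected loss $\Omega(V\Lambda)$ on some sequence (12) with drift at most $V$.*

*Proof.* (a) Alternate $c$ between $N/4$ and $3N/4$ every $H$ rounds. The two windows are at least $N/4$ apart. Within $2H$ rounds the scheduler moves by less than $N/4$. So in each pair of periods it misses the window throughout one period.

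(b) Put $r=\lfloor\Lambda/2\rfloor-1$ and $A=rV/M$. Every $r$ rounds, draw $c$ uniformly from $2^{r+1}$ points with spacing $N/2^{r+1}$. The drift is at most $V$. The windows are disjoint because $2^{r+2}A\le\Delta$.

Until the correct window is hit, a round has only two possible outcomes. A deterministic scheduler therefore hits it within $r$ rounds for at most $2^r-1$ values of $c$. The expected loss is at least $AM/2=rV/2$. Averaging extends this to randomized schedulers. ∎

Consider the GPU scheduler of [1] with one GPU, after its step has decayed to its final value $\mu$. Put $\varepsilon=\Delta\mu/N$. It moves $\mu$ oscillators in every round. On the stationary functions $f_i(x)=\Delta x/N$, it therefore loses at least $\varepsilon$ in any two consecutive rounds. By part (a), it can also lose $\Omega(V\Delta/\varepsilon)$ under drift. At the same order of stationary loss, Theorem 1 replaces the factor $\Delta/\varepsilon$ by $\log^2(\Delta/\varepsilon)$.

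With two nodes, the cluster scheduler of [1] changes $x_1$ by $(N/2)(\bar\tau_2-\bar\tau_1)/(\bar\tau_1+\bar\tau_2)$, up to rounding, where $\bar\tau_i$ are averaged times. On (12) these averages lie in $[\Delta,\Delta+A]$. For $N\ge4\Delta/A$, part (a) applies with $\mu=NA/(2\Delta)$. Then $H\ge\Delta/(8A)$ and $V\le8A^2M/\Delta$, so the loss is at least $\sqrt{\Delta VM/32}$. Table I collects the results.

TABLE I
WORST-CASE LOSS FOR FIXED $\kappa$ AND $\eta=0$

| SCHEDULER | LOSS |
|---|---|
| GPU scheduler [1], final step $\varepsilon N/\Delta$ | $\Omega(V\Delta/\varepsilon+\varepsilon M)$ on the examples above |
| Cluster scheduler [1] | $\Omega(\sqrt{\Delta VM})$ on the example above |
| **Algorithm 2, $V$ unknown, $e_K\approx\varepsilon$** | $O(\Delta+V\log^2(\Delta/\varepsilon)+\varepsilon M)$ |
| **Algorithm 2, $V/M$ known** | $O(\Delta+V\log^2(\Delta M/V))$ |
| Any scheduler | $\Omega(\Delta+V\log^2(\Delta M/V))$ |

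## VI. DISCUSSION AND CONCLUSIONS

The presented scheduler replaces the quasi-optimal scheduling of [1] by scheduling whose worst-case loss is optimal up to a constant factor, for a fixed capacity ratio $\kappa$. It requires monotone time functions with a known slope bound. It needs no benchmark runs or parametric performance models. Its loss does not grow with the number of devices and is proportional to the hardware drift up to a squared logarithm, which cannot be avoided. On stationary hardware, the exact optimum is reached in a logarithmic number of rounds at a total cost of $O(\Delta)$.

The algorithms have not been implemented, and no measured speed-up is claimed. The constant obtained in (7) is large, so simpler rules may be faster on well-behaved hardware. The scheduler uses device times, whereas the GPU scheduler of [1] needs only completion flags. It treats noise in the worst case and does not average it, so it does not supersede the results [6], [7] for random task times. Communication time that is independent of the distribution is not reduced.

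Two questions remain open. The lower bound with the squared logarithm uses on the order of $\Lambda^2$ devices, and for two devices a factor $\Lambda$ separates Proposition 1(b) from Theorem 1. We have also not determined whether the linear dependence on $\kappa$ is necessary.
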